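\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\by}{{\bf y}}
\newcommand{\bp}{{\bf p}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nuhat}{\widehat{\nu}}
\newcommand{\psihat}{\widehat{\psi}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Exact smoothness for random IFS]
{Exact smoothness and freezing for random iterated function systems with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smoothness of the measures generated by the random iterated
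function system $\{x\mapsto d_i+Yx\}_{i=1}^m$. The maps are chosen
independently with probabilities $p_i$, and one multiplicative error,
distributed as $Y$, is shared by all the maps of a generation. The error is only
required to be bounded and to satisfy a Frostman condition, so its law may be
singular. For almost every sequence of errors we compute the Sobolev dimension,
the rate of Fourier decay, the H\"older exponent of the density, and the Besov
exponents in $L^r$ for all $r\ge 2$. They depend on $Y$ only through
$\chi=\E[\log Y]$, and they undergo a freezing transition as $|\chi|$ decreases.
For equal weights and $\log m>|\chi|$, the H\"older exponent coincides with the
$L^2$ Sobolev exponent. This settles two questions of Peres, Simon and Solomyak,
one positively and one negatively, and gives the exact regularity of the random
sums considered by Arratia. We also show that the Frostman condition cannot be
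replaced by the absence of atoms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be the invariant measure of the iterated function system (IFS)
$\{x\mapsto d_i+\lambda x\}_{i=1}^m$ with probabilities $(p_1,\ldots,p_m)$.
When the cylinders overlap, one asks in turn for the dimension of $\nu$, for the
existence of a density, and for the smoothness of that density. The dimension is
now known for all parameters \cite{Ho,KK,OA}. Bernoulli convolutions have
densities for a.e.\ $\lambda\in(\frac12,1)$ \cite{So}, and for every rational
$\lambda$ in this interval \cite{CFMZ}. Much less is known about smoothness.
There are lower bounds for the Sobolev dimension
\begin{equation}\label{eq-dims}
\dim_s(\nu)=\sup\Big\{\alpha:\ \int_\R|\nuhat(\xi)|^2(1+|\xi|)^{\alpha-1}\,d\xi<\infty\Big\}
\end{equation}
for typical $\lambda$ \cite{PeSc}, and results on $L^q$ densities \cite{Sh}. To
our knowledge, the optimal H\"older exponent of a typical density has not been
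identified.

Peres, Simon and Solomyak \cite{PSS} replaced $\lambda$ by a sequence
$\by=(y_1,y_2,\ldots)$ of i.i.d.\ errors, one for each generation, with
Lyapunov exponent $\chi=\E[\log y_1]<0$. This gives a random measure $\nu_\by$.
For errors with a compactly supported density of bounded variation they proved
that almost surely
\begin{equation}\label{eq-PSS}
\dim_s(\nu_\by)\ge \Big|\log\sum_i p_i^2\Big|\Big/|\chi|.
\end{equation}
With equal weights, this yields an $L^2$ density when $\log m>|\chi|$, and a
continuous one when $\log m>2|\chi|$. They asked whether the support already
contains an interval when $\log m>|\chi|$, and whether (\ref{eq-PSS}) is an
equality \cite[Questions 1 and 3]{PSS}. For two equally likely digits and
uniformly distributed errors, Baker, Koivusalo, Troscheit and Zhang \cite{BKTZ}
showed that $\nuhat_\by$ decays polynomially, and that it is integrable when
$e^\chi>2/\pi$. Sharp results on interior points and continuous densities are
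known for models in which every cylinder has its own independent error
\cite{DSSS,BR}. In the model of \cite{PSS}, the $m^n$ cylinders of level $n$
share $n$ random variables.

In this paper we find the smoothness of $\nu_\by$ exactly, for all digits and
weights. The answer has three features. First, the half derivative that is lost
in the Sobolev embedding is not lost for $\nu_\by$: the H\"older exponent can
fall below the Sobolev exponent only because of a cylinder of unusually large
mass. Second, (\ref{eq-PSS}) is an equality only when $|\chi|$ is at least an
explicit constant. Below that constant the measure is strictly smoother than the
second moment predicts. Third, the exponents are universal. They are the same for
all bounded errors with a given $\chi$ which satisfy a Frostman condition, of
however small an exponent.

We illustrate the results with the example that motivated the first question.
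Let $X_1>X_2>\ldots$ be the points in $(0,1)$ of the Poisson process with
intensity $\theta x^{-1}dx$, and let $J_i\in\{0,1\}$ be independent fair coins.
Denote by $\nu^\theta$ the conditional law of $\sum_i J_iX_i$ given the Poisson
process, and by $S^\theta$ its support. These objects come from probabilistic
number theory, see Arratia \cite[Section 22]{Ar}. By \cite{PSS}, the set
$S^\theta$ has zero Lebesgue measure when $\theta\le 1/\log 2$. Put
\begin{equation}\label{eq-alphatheta}
\alpha(\theta)=\max_{0<q\le2}\ \frac1q\left(
\theta\log\frac{\sqrt\pi\,\Gamma(\frac q2+1)}{\Gamma(\frac{q+1}2)}-1\right).
\end{equation}
By the {\em H\"older exponent} of a function we mean the supremum of those
$\alpha>0$, not necessarily less than one, for which it belongs to
$C^\alpha(\R)$.

\begin{prop}\label{prop-ex}
Let $\theta>1/\log2$. The following hold almost surely.

{\bf (a)} The measure $\nu^\theta$ has a density with H\"older exponent exactly
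$\alpha(\theta)>0$, and $\dim_s(\nu^\theta)=1+2\alpha(\theta)$. The set
$S^\theta$ is the closure of its interior.

{\bf (b)} If $\alpha(\theta)<1$, then the graph of the density has upper
box-counting dimension $2-\alpha(\theta)$.

Moreover, $\alpha(\theta)=\frac12(\theta\log2-1)$ for $\theta\le1/(1-\log2)$.
For larger $\theta$ it is strictly greater than this, and
$\alpha(\theta)=\theta\log2-\pi\sqrt{\theta/6}+O(1)$ as $\theta\to\infty$.
\end{prop}

Thus we obtain the threshold for every order of differentiability. For instance,
the density becomes $C^1$ at $\theta\approx4.26$, where $\alpha(\theta)=1$.

Our methods need fresh randomness in each generation. They do not give the
H\"older exponent of a deterministic Bernoulli convolution, and we do not treat
unequal contraction ratios or dependent digits; see Section 7.

\section{Statement of results}

Fix $m\ge2$, distinct digits $d_1,\ldots,d_m\in\R$, and a probability vector
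$\bp=(p_1,\ldots,p_m)$ with positive entries. Let $Y>0$ be a random variable
with law $\eta$. We assume that
\begin{equation}\label{frostman}
\eta\ \mbox{has bounded support, and}\quad
\eta(I)\le C_1\Leb(I)^\gamma\ \ \mbox{for all intervals } I,
\end{equation}
for some $C_1>0$ and $\gamma\in(0,1]$. Here $\Leb$ is Lebesgue measure. Every
bounded density on a bounded interval satisfies (\ref{frostman}), and so do
natural measures on Cantor sets of arbitrarily small positive dimension. The
logarithm of $Y$ is then integrable, and we assume that
\begin{equation}\label{contract}
\chi:=\E[\log Y]<0.
\end{equation}
Let $\by=(y_1,y_2,\ldots)$ be i.i.d.\ with law $\eta$, and write
$y_{1\ldots n}=y_1\cdots y_n$, the empty product being $1$. Let $\nu_\by$ be the
conditional law, given $\by$, of
$$
\sum_{n\ge0}d_{i_{n+1}}\,y_{1\ldots n},
$$
where $i_1,i_2,\ldots$ are independent of each other and of $\by$, with law
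$\bp$. For a.e.\ $\by$ this measure has compact support, and
$$
\nuhat_\by(\xi)=\int e^{i\xi x}\,d\nu_\by(x)=\prod_{n\ge0}\phi(y_{1\ldots n}\xi),
\qquad\mbox{where}\quad \phi(u)=\sum_{j=1}^m p_je^{id_ju}.
$$
For an almost periodic function $w$, let
$\mean{w}=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tw$ be its mean value. Define
$$
M(q)=\mean{|\phi|^q},\qquad
s(q)=\frac1q\left(\frac{|\log M(q)|}{|\chi|}-1\right),\qquad q>0.
$$
By Lemma~\ref{lem-s} below, $s$ increases up to a point $q_*\in(0,\infty)$ and
decreases afterwards. For $0<v\le\infty$ we put
$$
S(v)=\sup_{q\le v}s(q)=s(\min\{v,q_*\}).
$$

\begin{theorem}\label{th-Fourier}
Suppose that (\ref{frostman}) and (\ref{contract}) hold, and let
$0<v\le\infty$. Then for a.e.\ $\by$,
\begin{equation}\label{eq-Fourier}
\limsup_{R\to\infty}\frac{\log\|\nuhat_\by\|_{L^v[R,2R]}}{\log R}=-S(v).
\end{equation}
In particular, $\dim_s(\nu_\by)=1+2S(2)$. Equality holds in (\ref{eq-PSS}) if
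and only if
\begin{equation}\label{eq-unfrozen}
|\chi|\ge\mean{w_2\log w_2},\qquad\mbox{where}\quad w_2=|\phi|^2/M(2).
\end{equation}
\end{theorem}

The right-hand side of (\ref{eq-unfrozen}) is positive, so Question 3 of
\cite{PSS} has a negative answer. The fact that $S(v)$ is constant for
$v\ge q_*$ is a freezing phenomenon, of the kind familiar from the random energy
model \cite{De}. The case $v=\infty$ gives the optimal rate of Fourier decay.
The case $v=1$ shows that the constant $2/\pi$ in \cite{BKTZ} is sharp, so
continuity in the whole supercritical range cannot be obtained from the
integrability of $\nuhat_\by$.

To state the main result, fix a smooth even function $\varphi\ge0$, supported in
$\{\frac12\le|\xi|\le2\}$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for
$\xi\neq0$. Let $\Delta_j\nu$ be the function with Fourier transform
$\varphi(2^{-j}\xi)\nuhat(\xi)$. The {\em Besov exponents} of $\nu$ are
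$$
\alpha_r(\nu)=\sup\{\alpha\in\R:\ \|\Delta_j\nu\|_r=O(2^{-j\alpha})
\mbox{ as } j\to\infty\},\qquad 1\le r\le\infty.
$$
We use the following standard facts for compactly supported $\nu$, see
\cite{Tr}. The exponent $\alpha_r$ is non-increasing in $r$; we have
$\alpha_\infty\ge\alpha_r-1/r$ and $\dim_s(\nu)=1+2\alpha_2$; and if
$\alpha_\infty>0$, then $\nu$ has a density with H\"older exponent
$\alpha_\infty$. Let $r'$ be the exponent conjugate to $r$, and put
$$
H(r)=\frac{|\log\|\bp\|_r|}{|\chi|}-\frac1{r'}\,.
$$
This is the value that $\alpha_r$ would take if the cylinders did not interact.

\begin{theorem}\label{main}
Suppose that (\ref{frostman}) and (\ref{contract}) hold, and let
$2\le r\le\infty$. Then for a.e.\ $\by$,
\begin{equation}\label{eq-main}
\alpha_r(\nu_\by)=\max\big\{S(r'),\ \min\{H(r),S(2)\}\big\}.
\end{equation}
\end{theorem}

Since $S(r')\le S(2)$, the exponent is the middle one of the three numbers
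$S(r')$, $H(r)$ and $S(2)$. For $r=\infty$ there are three regimes. The exponent
may be $H(\infty)$, when the heaviest cylinder dominates. It may be $s(2)$,
which corresponds to square-root cancellation among the cylinders at every point
of the line. Or it may be the frozen value $s(q_*)$.

\subsection{Continuous densities and random sets}

\begin{cor}\label{cor-cont}
Suppose that (\ref{frostman}) and (\ref{contract}) hold.

{\bf (a)} If $\max_ip_i<e^\chi$, then for a.e.\ $\by$ the measure $\nu_\by$ has
a H\"older continuous density, and its support is the closure of its interior.

{\bf (b)} If $\max_ip_i>e^\chi$, then for a.e.\ $\by$ it does not have a bounded
density.
\end{cor}

With $p_i=1/m$, part (a) answers Question 1 of \cite{PSS} positively. In this
case the heavy cylinders play no role.

\begin{cor}\label{cor-equal}
Suppose in addition that $p_i=1/m$ for all $i$ and $\log m>|\chi|$. Then for
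a.e.\ $\by$,
$$
\alpha_r(\nu_\by)=S(2)>0\qquad\mbox{for all }1\le r\le\infty.
$$
If $S(2)<1$, then the graph of the density has upper box-counting dimension
$2-S(2)$.
\end{cor}

\subsection{The assumption on the errors}

Some restriction on $\eta$ is needed, as Erd\H os's singular Bernoulli
convolutions \cite{Er} show. It is not enough to exclude atoms, even if the
errors are very close to $1$.

\begin{prop}\label{prop-sing}
Let $m=2$, $d_1=0$, $d_2=1$ and $p_1=p_2=\frac12$. For any $0<a<b<1$ there is a
non-atomic law $\eta$ on $[a,b]$ such that $\nu_\by\perp\Leb$ for a.e.\ $\by$.
\end{prop}

We now describe the proofs and their antecedents. Section 3 gives the upper
bound in Theorem~\ref{th-Fourier}. It uses moments of $\nuhat_\by$, as in
\cite{KS,PSS,BKTZ}, but of arbitrary positive order, and it handles singular
errors with Bourgain's theorem on multiplicative convolutions. Section 4 gives
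the lower bound, by adapting the $L^p$ method for multiplicative martingales
\cite{KP,Bi}. Theorem~\ref{main} is proved in Section 5. There we add the digits
one at a time, from the smallest to the largest, and show that a new digit is
unlikely to align the peaks of two copies of the density. Recursions which add
one random summand at a time appear in \cite{MT} and \cite{JKZ}. The point here
is to drive the recursion by the {\em almost sure} $L^2$ bound, which in the
frozen regime is exponentially smaller than the mean square. The remaining
statements are proved in Section 6, and Section 7 lists some open problems.

\section{Preliminaries and the upper bound in Theorem~\ref{th-Fourier}}

{\em Notation.} We write $\kappa=|\chi|$, and $\sigma$ for the left shift. The
image of a measure $\nu$ under $x\mapsto bx$ is $D_b\nu$. A trigonometric
polynomial is a finite sum $\sum c_je^{i\lambda_ju}$ with real $\lambda_j$.
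Constants $C$ may change from line to line. They may depend on the system and on
the exponents and auxiliary functions fixed in a proof. They never depend on
$k,n,\xi$, or on the parameters $b_0,K,A,\Lambda$ introduced below.

\begin{lemma}\label{lem-s}
There is $q_*\in(0,\infty)$ such that $s'>0$ on $(0,q_*)$ and $s'<0$ on
$(q_*,\infty)$. We have $q_*\ge2$ if and only if (\ref{eq-unfrozen}) holds.
\end{lemma}

\begin{proof}
The closure of $\{(e^{id_1u},\ldots,e^{id_mu}):u\in\R\}$ is a torus, and mean
values are integrals with respect to its Haar measure. On this torus $|\phi|^2$
is real-analytic and has maximum $1$. It is non-constant, since
$M(2)=\sum p_j^2<1$. Hence $0<|\phi|<1$ almost everywhere. It follows that
$\log M$ is smooth and strictly convex, that $M(0+)=1$, and that $M(q)\to0$ and
$M(q)^{1/q}\to1$ as $q\to\infty$. Thus $s(0+)=-\infty$, while $s(q)$ is positive
for large $q$ and tends to $0$. So $s$ attains its maximum. The function
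\begin{equation}\label{eq-sprime}
\kappa q^2s'(q)=\kappa+\log M(q)-q(\log M)'(q)
\end{equation}
is strictly decreasing, and at $q=2$ it equals $\kappa-\mean{w_2\log w_2}$.
\end{proof}

We read the errors in reverse order. Let $z_1,z_2,\ldots$ be independent copies
of $1/Y$, and let $\Fk_k$ be the $\sigma$-algebra generated by
$z_1,\ldots,z_k$. For a constant $b_0\ge1$ put
$$
b_k=b_0z_1\cdots z_k,\qquad \mu_k=\sum_{i=1}^mp_i\delta_{d_ib_k}.
$$
For any given $n$ we may take $z_k=1/y_{n+1-k}$ for $k\le n$. These variables
are independent of $\sigma^n\by$, we have $b_n=b_0/y_{1\ldots n}$, and
\begin{equation}\label{eq-reverse}
D_{b_n}\nu_\by=\mu_1*\cdots*\mu_n*D_{b_0}\nu_{\sigma^n\by}.
\end{equation}
Since $\eta$ has no atoms, every non-trivial linear combination of the products
$z_1\cdots z_l$ is almost surely non-zero. For a quantitative version we use the
following theorem of Bourgain \cite{Bo}, in a form contained in
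\cite[Proposition 3.2]{BD}.

\begin{theorem}[Bourgain]\label{th-Bourgain}
For every $\gamma>0$ there are $k\ge1$ and $\tau_0>0$ with the following
property. If $\lambda_1,\ldots,\lambda_k$ are measures on $[1,2]$ such that
$\lambda_i(I)\le C_1\Leb(I)^\gamma$ for all $i$ and all intervals $I$, then
$$
\Big|\int e^{i\xi x_1\cdots x_k}\,d\lambda_1(x_1)\cdots d\lambda_k(x_k)\Big|
\le C(\gamma,C_1)|\xi|^{-\tau_0}\qquad\mbox{for all }\xi\neq0.
$$
\end{theorem}

\begin{lemma}\label{lem-decay}
There are $B\ge2$ and $\tau\in(0,1)$ such that for all real $c_1,\ldots,c_B$
with $c_B\ne0$,
$$
\Big|\E\exp\Big(i\sum_{l=1}^Bc_l\,z_1\cdots z_l\Big)\Big|\le C|c_B|^{-\tau}.
$$
\end{lemma}

\begin{proof}
Since $Y$ is bounded, $z_1\ge2^{j_0}$ for some integer $j_0$. For $j\ge j_0$,
restrict the law of $z_1$ to $[2^j,2^{j+1})$ and dilate it by $2^{-j}$. The
resulting measure $\lambda_j$ on $[1,2]$ satisfies
$\lambda_j(I)\le C_12^{-j\gamma}\Leb(I)^\gamma$, by (\ref{frostman}). Apply
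Theorem~\ref{th-Bourgain} to all $k$-tuples of the measures
$2^{j\gamma}\lambda_j$ and sum the geometric series. This gives
$|\E e^{i\xi z_1\cdots z_k}|\le C|\xi|^{-\tau_0}$. Decreasing $\tau_0$, we may
assume that $\tau_0<\gamma$.

Let $B=k+1$, and let $z'$ be a further independent copy of $1/Y$. Only the last
term of the sum involves $z_B$. By the Cauchy--Schwarz inequality, the square of
the quantity to be estimated is therefore at most
$$
\E\,\big|\E[e^{ic_Bz_1\cdots z_B}\mid\Fk_k]\big|^2
=\E\,e^{ic_B(z_B-z')z_1\cdots z_k}
\le C|c_B|^{-\tau_0}\,\E|z_B-z'|^{-\tau_0}.
$$
The last expectation is finite, because
$|1/z_B-1/z'|\le4^{-j_0}|z_B-z'|$ and hence
$\Prob\{|z_B-z'|\le t\}\le Ct^\gamma$. Take $\tau=\tau_0/2$.
\end{proof}

The constants $B$ and $\tau$ are fixed from now on. For $0<\eps<\kappa/2$ and
$K\ge1$ consider the decreasing events
$$
E_k=\big\{|\log(b_l/b_0)-\kappa l|\le\eps l+\log K\ \mbox{ for all }
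0\le l\le k\big\}\in\Fk_k.
$$
They do not depend on $b_0$. By the Law of Large Numbers,
$\Prob(\bigcap_kE_k)\to1$ as $K\to\infty$.

\begin{lemma}\label{lem-moment}
Let $w\ge0$ be a uniform limit of trigonometric polynomials, with $\mean w>0$,
and let $C_0=\frac2\kappa\log(\sup w/\mean w)$. Then for all $k\ge0$ and
$\xi\ne0$,
$$
\E\Big[\one_{E_k}\prod_{l=1}^kw(\xi b_l)\Big]
\le CK^{C_0}(1+|\xi|^{-1})^{C_0}\,e^{\eps k}\mean w^k.
$$
\end{lemma}

\begin{proof}
Choose a real trigonometric polynomial $\widetilde w\ge w$ with
$\mean{\widetilde w}\le e^{\eps/2}\mean w$. Let $L\ge B$ and $j\ge0$. Expand the
product $\prod_{l=B}^L\widetilde w(\xi b_{j+l})$. In a non-constant term, let
$l\ge B$ be the largest index carrying a non-zero frequency. By
Lemma~\ref{lem-decay}, the conditional expectation of this term given
$\Fk_{j+l-B}$ is $O(|\xi b_{j+l-B}|^{-\tau})$. This is $O_L(|\xi b_j|^{-\tau})$,
since the $z_i$ are bounded below. Hence
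$$
\E\Big[\prod_{l=1}^Lw(\xi b_{j+l})\,\Big|\,\Fk_j\Big]
\le(\sup w)^{B-1}\big(\mean{\widetilde w}^{L-B+1}+C_L|\xi b_j|^{-\tau}\big).
$$
Choosing $L$ and then $T\ge1$ large, we make the right-hand side at most
$(e^\eps\mean w)^L$ whenever $|\xi|b_j\ge T$.

On $E_k$ we have $|\xi|b_j\ge T$ for all $j_1\le j\le k$, where
$j_1=\lceil\frac2\kappa\log^+(TK/|\xi|)\rceil$. Bound the first $j_1$ factors of
the product by $\sup w$. Divide the others into blocks of length $L$, bound the
factors of the incomplete last block by $\sup w$, and apply the estimate above
to the complete blocks, from the last to the first. The result is at most
$(\sup w/\mean w)^{j_1+L}(e^\eps\mean w)^k$, as required.
\end{proof}

Given $q>0$, let $C_0$ be the constant of Lemma~\ref{lem-moment} for
$w=|\phi|^q$. Let $\psi$ be a derivative, of high order, of a smooth bump
function with small support, so that
\begin{equation}\label{eq-psi}
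\psihat(\xi)\ne0\ \mbox{ for }0<|\xi|\le2,\qquad
\int_\R|\psihat(\xi)|^q(1+|\xi|^{-1})^{C_0}\,d\xi<\infty.
\end{equation}
Put $F_k=\psi*\mu_1*\cdots*\mu_k$. Lemma~\ref{lem-moment} gives
$\E[\one_{E_k}\|\widehat F_k\|_q^q]\le CK^Ce^{\eps k}M(q)^k$. On $E_k$, the
function $F_k$ is supported in an interval of length
$\ell\le CKb_0e^{(\kappa+\eps)k}$. For such functions, Nikol'skii's inequality
\cite[1.3.2]{Tr} states that
$\|\widehat F_k\|_v\le C\ell^{1/q-1/v}\|\widehat F_k\|_q$ whenever
$0<q\le v\le\infty$. Therefore
\begin{equation}\label{eq-Lv}
\E\big[\one_{E_k}\|\widehat F_k\|_v^q\big]
\le CK^C(b_0e^{\kappa k})^{1-q/v}\,e^{2\eps k}M(q)^k.
\end{equation}

To pass to almost sure statements, we match the depth to the frequency. For
$j\ge0$, let $n=n(j)$ be the largest integer with $y_{1\ldots n}\ge2^{-j}$. Let
$z_k=1/y_{n+1-k}$, and let $b_0\ge1$ be the power of $2$ for which
$2^j\le b_n<2^{j+1}$. We call this the {\em choice at scale $j$}. By the Law of
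Large Numbers, almost surely, as $j\to\infty$,
\begin{equation}\label{eq-LLN}
\kappa n\sim j\log2,\qquad\log b_0=o(n),\qquad
\max_{k\le n}|\log(b_k/b_0)-\kappa k|=o(n).
\end{equation}

\begin{lemma}\label{lem-BC}
Let $\Psi_n\ge0$ be a measurable function of $b_0,z_1,\ldots,z_n$, and let
$\rho>0$. Suppose that for some $C,c>0$,
$$
\Prob(E_n\cap\{\Psi_n>A\rho^n\})\le C(Kb_0)^CA^{-c}
\qquad\mbox{for all } n\ge0\mbox{ and }A,K,b_0\ge1.
$$
Then almost surely, with the choice at scale $j$, we have
$\Psi_n\le\rho^ne^{o(n)}$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Given $\delta>0$, take $A=e^{\delta n}$ and $K=e^{\delta'n}$, where
$0<2C\delta'<c\delta$. The probabilities are summable over all $n$ and all
powers of two $1\le b_0\le K$. Apply the Borel--Cantelli Lemma and
(\ref{eq-LLN}).
\end{proof}

\begin{proof}[Proof of the upper bound in (\ref{eq-Fourier})]
Let $q=\min\{v,q_*\}$, and note that $(e^\kappa M(q))^{1/q}=e^{-\kappa s(q)}$.
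By (\ref{eq-Lv}) and Markov's inequality, Lemma~\ref{lem-BC} applies to
$\Psi_n=\|\widehat F_n\|_v$ with $\rho=\exp(-\kappa(s(q)+1/v)+2\eps/q)$. With
the choice at scale $j$, we have
$|\nuhat_\by(b_n\xi)|\le C|\widehat F_n(\xi)|$ for $\frac14\le\xi\le2$, by
(\ref{eq-reverse}) and (\ref{eq-psi}). Hence
$$
\|\nuhat_\by\|_{L^v[2^{j-1},2^{j+1}]}\le Cb_n^{1/v}\|\widehat F_n\|_v
\le\exp\big(-\kappa s(q)n+2\eps n/q+o(n)\big).
$$
Use (\ref{eq-LLN}) and let $\eps\to0$.
\end{proof}

\section{Random Riesz products and the lower bound in Theorem~\ref{th-Fourier}}

\begin{lemma}\label{lem-Riesz}
Let $w\ge0$ be a trigonometric polynomial with $\mean w=1$. Suppose that
\begin{equation}\label{eq-subcrit}
\mean{w^a}<e^{\kappa(a-1)}\qquad\mbox{for some }\ 1<a\le2/(2-\tau),
\end{equation}
and put $\delta_0=\frac18(\sup w)^{-B}$. For every $\delta>0$ the following holds
if $b_0$ is large enough. For every Borel set $J\subset[1,2]$ with
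$\Leb(J)\ge1-\delta_0$,
$$
\Prob\Big\{\int_J\prod_{k=1}^nw(\xi b_k)\,d\xi\ge\tfrac12\ \mbox{ for all }
n\ge B\Big\}\ge1-\delta.
$$
\end{lemma}

\begin{proof}
Let $g_k(\xi)=\one_J(\xi)\prod_{l\le k}w(\xi b_l)$ and $I_k=\int g_k$. Then
$$
I_{k+B}-I_{k+B-1}=\int g_k(\xi)\prod_{l=1}^{B-1}w(\xi b_{k+l})\,
\big(w(\xi b_{k+B})-1\big)\,d\xi.
$$
Since $w-1$ has no constant term, this is a fixed finite linear combination of
the numbers $\widehat g_k(b_kW)$, where
\begin{equation}\label{eq-W}
W=\sum_{l=1}^Bc_l\,z_{k+1}\cdots z_{k+l},\qquad c_B\ne0.
\end{equation}
Put $\tau'=2-2/a\le\tau$. By Lemma~\ref{lem-decay} and the
Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL},
$$
\E\big[|\widehat g_k(b_kW)|^2\mid\Fk_k\big]
\le C\iint\frac{g_k(\xi)g_k(\xi')}{|b_k(\xi-\xi')|^{\tau'}}\,d\xi\,d\xi'
\le Cb_k^{-\tau'}\|g_k\|_a^2.
$$
Take square roots, use the lower bound for $b_k$ on $E_k$, and apply Jensen's
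inequality and Lemma~\ref{lem-moment} to $w^a$. We obtain
$$
\E\big[\one_{E_k}|I_{k+B}-I_{k+B-1}|\big]
\le CK^Cb_0^{-(1-1/a)}\big(e^{-(\kappa-\eps)(a-1)+\eps}\mean{w^a}\big)^{k/a}.
$$
By (\ref{eq-subcrit}) we can fix $\eps$ so that this is summable in $k$. Fix $K$
with $\Prob(\bigcap_kE_k)\ge1-\delta/3$. If $b_0$ is large, then
$\sum_{k\ge0}|I_{k+B}-I_{k+B-1}|\le\frac14$ with probability at least
$1-2\delta/3$.

It remains to bound $I_{B-1}$. The non-constant terms of
$\prod_{l<B}w(\xi b_l)$ have almost surely non-zero frequencies, which are
proportional to $b_0$. So the integral of this product over $[1,2]$ tends to $1$
almost surely as $b_0\to\infty$. It differs from $I_{B-1}$ by at most $\frac18$.
Thus $I_{B-1}\ge\frac34$ with probability at least $1-\delta/3$ when $b_0$ is
large.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{th-Fourier}]
For $0<q<\infty$ let
$$
\Theta_\by(q)=\limsup_{R\to\infty}\frac1{\log R}\log\int_R^{2R}|\nuhat_\by|^q.
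$$
First suppose that $q<q_*$. Choose $1<a\le2/(2-\tau)$ with $aq<q_*$. Then
$s(aq)>s(q)$, which means that $M(aq)/M(q)^a<e^{\kappa(a-1)}$.

There are trigonometric polynomials $w_0$, with $0\le w_0\le|\phi|^q$, which are
arbitrarily close to $|\phi|^q$ in the uniform norm. Indeed, take
$w_0=|\phi|^{2N}Q(|\phi|^2)$, where $N\ge q/2$ is an integer and the polynomial
$Q$ approximates $\min\{x^{q/2-N},T\}$ from below on $[0,1]$, with $T$ large. If
$w_0$ is close enough to $|\phi|^q$, then $w=w_0/\mean{w_0}$ satisfies
(\ref{eq-subcrit}).

Fix $\delta>0$ and take $b_0$ from Lemma~\ref{lem-Riesz}. For $\lambda>0$ put
$$
J=\{\xi\in[1,2]:\ |\nuhat_{\sigma^n\by}(b_0\xi)|\ge\lambda\}.
$$
The function $\nuhat_{\sigma^n\by}$ is entire and not identically zero, and its
law does not depend on $n$. So we can fix $\lambda$, independent of $n$, such
that $\Leb(J)\ge1-\delta_0$ with probability at least $1-\delta$. The set $J$ is
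independent of $y_1,\ldots,y_n$. By (\ref{eq-reverse}) and
Lemma~\ref{lem-Riesz}, for each $n\ge B$ the inequality
$$
\int_{b_n}^{2b_n}|\nuhat_\by|^q\ge\tfrac12\lambda^qb_n\mean{w_0}^n,
\qquad\mbox{where } b_n=b_0/y_{1\ldots n},
$$
holds with probability at least $1-2\delta$. Hence it holds for infinitely many
$n$ with probability at least $1-2\delta$. Since $\log b_n\sim\kappa n$ and
$\delta$ is arbitrary, $\Theta_\by(q)\ge1+\kappa^{-1}\log\mean{w_0}$ almost
surely. Letting $w_0\to|\phi|^q$ and using the upper bound, we get
\begin{equation}\label{eq-Theta}
\Theta_\by(q)=-qs(q)\quad\mbox{almost surely, for each }q<q_*.
\end{equation}
This proves (\ref{eq-Fourier}) for $v<q_*$.

By H\"older's inequality, $\Theta_\by$ is convex. Almost surely
(\ref{eq-Theta}) holds for all rational $q<q_*$. Therefore, on $[q_*,\infty)$,
the function $\Theta_\by$ lies above the tangent to $-qs(q)$ at $q_*$. Since
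$s'(q_*)=0$, this tangent is $v\mapsto-vs(q_*)$. This proves (\ref{eq-Fourier})
for $q_*\le v<\infty$. The lower bound for $v=\infty$ follows on letting
$v\to\infty$ in $\|f\|_{L^\infty[R,2R]}\ge R^{-1/v}\|f\|_{L^v[R,2R]}$.

The formula for $\dim_s(\nu_\by)$ follows from (\ref{eq-dims}) and the case
$v=2$. The right-hand side of (\ref{eq-PSS}) is $1+2s(2)$, and $S(2)=s(2)$ if
and only if $q_*\ge2$. Lemma~\ref{lem-s} completes the proof.
\end{proof}

\section{Decorrelation lemma and the proof of Theorem~\ref{main}}

Until the last paragraph of this section we assume that $2<r<\infty$. For a
non-random Schwartz function $F_0$, put $F_k=F_0*\mu_1*\cdots*\mu_k$ and
$$
N_k=\|F_k\|_r^r,\qquad\Gamma_k=b_k^{1/r-1/2}\|F_k\|_2,\qquad P=\sum_ip_i^r.
$$
If the $m$ translates of $F_k$ that make up $F_{k+1}$ had disjoint supports, we
would have $N_{k+1}=PN_k$. The next lemma says that this is nearly true whenever
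$F_k$ has high peaks, that is, whenever $N_k$ is much larger than $\Gamma_k^r$.

\begin{lemma}\label{lem-decor}
Let $\vartheta=2\tau/r$. For all $k\ge0$ and $\Lambda\ge1$,
$$
\E\big[\,|N_{k+B}-PN_{k+B-1}|\ \big|\ \Fk_k\big]
\le C\big(\Lambda^{-\vartheta}N_k+\Lambda^r\Gamma_k^r\big),
$$
where $C$ does not depend on $F_0$.
\end{lemma}

\begin{proof}
For complex numbers $a_1,\ldots,a_m$ we have
$$
\Big|\,\big|\sum_ia_i\big|^r-\sum_i|a_i|^r\Big|
\le C\sum_{i\ne j}|a_i|^{r-1}|a_j|,
$$
as one sees by comparing both sums on the left with their largest term. Apply
this to $a_i=p_iF_{k+B-1}(x-d_ib_{k+B})$ and integrate in $x$. By Jensen's
inequality,
$$
|F_{k+B-1}|^t\le|F_k|^t*\mu_{k+1}*\cdots*\mu_{k+B-1}
\qquad\mbox{for } t=1\mbox{ and }t=r-1.
$$
Hence $|N_{k+B}-PN_{k+B-1}|$ is at most a constant times a finite sum of
integrals
\begin{equation}\label{eq-cross}
\int|F_k(x)|^{r-1}\,|F_k(x-b_kW)|\,dx.
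\end{equation}
Here $W$ has the form (\ref{eq-W}), the $c_l$ are differences of digits, and
$c_B\ne0$ because $i\ne j$. Let $\zeta$ be the law of $W$. By H\"older's
inequality, the conditional expectation of (\ref{eq-cross}) is at most
$N_k^{1-1/r}\big\||F_k|*D_{b_k}\zeta\big\|_r$.

Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is the convolution of $\zeta$
with the centered Gaussian of variance $\Lambda^{-2}$. The probability measure
$D_{b_k}\zeta_1$ has a density bounded by $\Lambda/b_k$. So Young's inequality
gives
$$
\big\||F_k|*D_{b_k}\zeta_1\big\|_r\le(\Lambda/b_k)^{1/2-1/r}\|F_k\|_2
=\Lambda^{1/2-1/r}\Gamma_k.
$$
The signed measure $\zeta_2$ has total variation at most $2$, and by
Lemma~\ref{lem-decay},
$$
|\widehat\zeta_2(\xi)|\le C|\xi|^{-\tau}\min\{1,\xi^2/\Lambda^2\}
\le C\Lambda^{-\tau}.
$$
Interpolating between $L^2$ and $L^\infty$, we see that convolution with any
dilate of $\zeta_2$ has norm at most $C\Lambda^{-\vartheta}$ on $L^r$. Thus the
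conditional expectation of (\ref{eq-cross}) is at most
$$
C\Lambda^{-\vartheta}N_k+N_k^{1-1/r}\Lambda^{1/2-1/r}\Gamma_k
\le(C+1)\Lambda^{-\vartheta}N_k+\Lambda^{\vartheta(r-1)+r/2-1}\Gamma_k^r,
$$
by the weighted arithmetic--geometric mean inequality. Finally,
$\vartheta(r-1)+r/2-1\le r$.
\end{proof}

We next control $\Gamma_k$. Let $q=\min\{2,q_*\}$, take $\psi$ as in
(\ref{eq-psi}), and suppose that $|\widehat F_0|\le|\psihat|$. Put
$$
\rho=e^{-\kappa(S(2)+1/r')},\qquad\mbox{and note that}\quad
\|\bp\|_r=e^{-\kappa(H(r)+1/r')}.
$$
By Plancherel's Theorem, (\ref{eq-Lv}) with $v=2$, and the lower bound for $b_k$
on $E_k$,
$$
\E[\one_{E_k}\Gamma_k^q]\le CK^Cb_0^{1-q/r'}e^{3\eps k}\rho^{qk}.
$$
Given $\rho_1>\rho$, fix $\eps$ with $e^{3\eps}\rho^q<\rho_1^q$. For $A>0$
define the decreasing events
$$
G_k=E_k\cap\{\Gamma_l\le A\rho_1^l\ \mbox{ for all }l\le k\}\in\Fk_k.
$$
Markov's inequality and summation over $l$ give
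\begin{equation}\label{eq-G}
\Prob\Big(\bigcup_k(E_k\setminus G_k)\Big)\le CK^Cb_0^{1-q/r'}A^{-q}.
\end{equation}

\begin{prop}\label{prop-below}
Almost surely, $\alpha_r(\nu_\by)\ge\min\{H(r),S(2)\}$.
\end{prop}

\begin{proof}
Take $F_0=\psi$, and fix $\rho_1>\rho$ and $\rho_2>\max\{\rho_1,\|\bp\|_r\}$.
Put $a_k=\E[\one_{G_k}N_k]$. Then $a_k\le N_0$ for all $k$, and by
Lemma~\ref{lem-decor},
$$
a_{k+B}\le Pa_{k+B-1}+C\Lambda^{-\vartheta}a_k+C\Lambda^rA^r\rho_1^{rk}.
$$
Fix $\Lambda$ so large that
$P\rho_2^{-r}+C\Lambda^{-\vartheta}\rho_2^{-rB}<1$. For $A\ge1$, induction
yields $a_k\le C'A^r\rho_2^{rk}$, where $C'$ does not depend on $k,A,K,b_0$.
Together with (\ref{eq-G}), this gives
$$
\Prob\big(E_n\cap\{\|F_n\|_r>A^2\rho_2^n\}\big)\le C(Kb_0)^CA^{-q}+C'A^{-r}.
$$
By Lemma~\ref{lem-BC}, almost surely $\|F_n\|_r\le\rho_2^ne^{o(n)}$ with the
choice at scale $j$.

For $t\in[1,2]$, the function $\varphi(t\xi)/\psihat(\xi)$ is the Fourier
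transform of a function whose $L^1$ norm is bounded uniformly in $t$.
Convolution with a probability measure does not increase the $L^r$ norm. So,
taking $t=2^{-j}b_n$ and using (\ref{eq-reverse}), we obtain
$$
\|\Delta_j\nu_\by\|_r\le Cb_n^{1/r'}\|F_n\|_r\le(e^{\kappa/r'}\rho_2)^ne^{o(n)}.
$$
Let $\rho_1\downarrow\rho$ and $\rho_2\downarrow\max\{\rho,\|\bp\|_r\}$, and use
(\ref{eq-LLN}).
\end{proof}

\begin{prop}\label{prop-above}
If $q_*>r'$ and $H(r)<S(2)$, then almost surely $\alpha_r(\nu_\by)\le H(r)$.
\end{prop}

\begin{proof}
The assumptions say that $q>r'$ and $\rho<\|\bp\|_r$. Fix
$\rho_1\in(\rho,\|\bp\|_r)$, and $c>0$ with $1-q/r'+cq<0$. Call a Schwartz
function $F_0$ {\em admissible} if
$$
|\widehat F_0|\le|\psihat|\qquad\mbox{and}\qquad
\|F_0-\psi\|_r\le\tfrac12\|\psi\|_r\|\bp\|_r^{B-1}.
$$
Fix $\delta>0$. We claim that if $b_0$ is large, then for every admissible
$F_0$,
\begin{equation}\label{eq-claim}
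\Prob\big\{\|F_n\|_r\ge\tfrac14\|\psi\|_r\|\bp\|_r^n\ \mbox{ for all }
n\ge B\big\}\ge1-4\delta.
\end{equation}

Fix $K$ with $\Prob(\bigcap_kE_k)\ge1-\delta$, and take $A=b_0^{-c}$. By
(\ref{eq-G}), the event $G=\bigcap_kG_k$ has probability at least $1-2\delta$
when $b_0$ is large. Put
$$
X_k=N_k/P^k,\qquad x_k=\E[\one_{G_k}X_k],\qquad
\Lambda_k=b_0^{c/2}(\|\bp\|_r/\rho_1)^{k/2}.
$$
On $G_k$ we have $\Lambda_k^r\Gamma_k^r\le\Lambda_k^{-r}P^k$. So
Lemma~\ref{lem-decor}, with $\Lambda=\Lambda_k$, gives
\begin{equation}\label{eq-incr}
\E\big[\one_{G_k}|X_{k+B}-X_{k+B-1}|\big]\le C\Lambda_k^{-\vartheta}(1+x_k).
\end{equation}
In particular, $x_{k+B}\le x_{k+B-1}+C\Lambda_k^{-\vartheta}(1+x_k)$. The
numbers $x_0,\ldots,x_{B-1}$ are bounded uniformly in $F_0$ and $b_0$, and
$\sum_k\Lambda_k^{-\vartheta}\to0$ as $b_0\to\infty$. Hence $\sup_kx_k$ is
uniformly bounded for large $b_0$. Summing (\ref{eq-incr}), we find that
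\begin{equation}\label{eq-var}
\E\Big[\one_G\sum_{k\ge0}|X_{k+B}-X_{k+B-1}|\Big]\to0
\qquad\mbox{as } b_0\to\infty,
\end{equation}
uniformly in $F_0$.

The $m^{B-1}$ atoms of $\mu_1*\cdots*\mu_{B-1}$ are almost surely distinct, and
their distances are proportional to $b_0$. So if $b_0$ is large, then with
probability at least $1-\delta$ the corresponding translates of $\psi$ have
disjoint supports. On this event
$\|\psi*\mu_1*\cdots*\mu_{B-1}\|_r=\|\psi\|_r\|\bp\|_r^{B-1}$, and admissibility
gives $X_{B-1}^{1/r}\ge\frac12\|\psi\|_r$. Together with (\ref{eq-var}) and
Markov's inequality, this proves (\ref{eq-claim}).

Fix such a $b_0$. It remains to account for the last factor in
(\ref{eq-reverse}). Let $h(\xi)=\nuhat_{\sigma^n\by}(b_0\xi)$. Let $\omega$ be a
smooth function with values in $[0,1]$ and compact support in
$\R\setminus\{0\}$, and let $\lambda>0$. Define $\psi_1$ and $F_0$ by
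$$
\psihat_1=\frac{\psihat\,\omega\,\overline h}{|h|^2+\lambda}\,,\qquad
\widehat F_0=\psihat_1h.
$$
These functions are independent of $y_1,\ldots,y_n$, their laws do not depend on
$n$, and $|\widehat F_0|\le|\psihat|$. As $\lambda\to0$ we have
$\widehat F_0\to\psihat\omega$ in $L^{r'}$, because $h$ has isolated zeros. By
the Hausdorff--Young inequality we can therefore fix $\omega$ and then $\lambda$
so that $F_0$ is admissible with probability at least $1-\delta$. By
(\ref{eq-reverse}) we have $F_n=\psi_1*D_{b_n}\nu_\by$. Conditioning on
$\sigma^n\by$ and using (\ref{eq-claim}), we get
\begin{equation}\label{eq-big}
\Prob\big\{\|\psi_1*D_{b_n}\nu_\by\|_r\ge\tfrac14\|\psi\|_r\|\bp\|_r^n\big\}
\ge1-5\delta\qquad\mbox{for each } n\ge B.
\end{equation}

Now let $\alpha>H(r)$, and consider the event $\{\alpha_r(\nu_\by)>\alpha\}$.
Since $\psihat_1$ vanishes outside the support of $\omega$, only a bounded
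number of the pieces $\Delta_j\nu_\by$, all with $2^j$ comparable to $b_n$,
contribute to $\psi_1*D_{b_n}\nu_\by$. So on this event, for large $n$,
$$
\|\psi_1*D_{b_n}\nu_\by\|_r\le C_\by\|\psi_1\|_1\,b_n^{-1/r'-\alpha}.
$$
The law of $\|\psi_1\|_1$ does not depend on $n$, and
$b_n^{-1/r'-\alpha}=o(\|\bp\|_r^n)$ almost surely. Comparing with
(\ref{eq-big}), we see that the event has probability at most $5\delta$. Since
$\delta>0$ and $\alpha>H(r)$ are arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{th-Fourier} we have $\alpha_2(\nu_\by)=S(2)$, which is the case
$r=2$. Let $2<r<\infty$. Then $\alpha_r\le\alpha_2=S(2)$. The Hausdorff--Young
inequality and Theorem~\ref{th-Fourier} give $\alpha_r\ge S(r')$. With
Proposition~\ref{prop-below}, this proves ``$\ge$'' in (\ref{eq-main}).

If $q_*\le r'$, then $S(r')=S(2)$. So in this case, and also when
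$H(r)\ge S(2)$, the right-hand side of (\ref{eq-main}) is $S(2)$, and we have
equality. In the remaining case, Proposition~\ref{prop-above} gives
$\alpha_r\le H(r)=\min\{H(r),S(2)\}$.

Finally, $\alpha_r-1/r\le\alpha_\infty\le\alpha_r$, and the right-hand side of
(\ref{eq-main}) is continuous at $r=\infty$. Letting $r\to\infty$ along the
integers gives the case $r=\infty$.
\end{proof}

\section{Proofs of other results}

\subsection{Proof of Corollaries~\ref{cor-cont} and \ref{cor-equal}}
If $\max_ip_i<e^\chi$, then $H(\infty)>0$. Also $S(2)\ge s(2)>0$, because
$M(2)=\sum p_i^2\le\max_ip_i$. So $\alpha_\infty>0$ by Theorem~\ref{main}. The
set where a continuous density is positive is open and dense in the support.
This proves Corollary~\ref{cor-cont}(a). For (b), the cylinder obtained by
repeating the most likely digit $n$ times has mass $(\max_ip_i)^n$, and its
projection has diameter $e^{n\chi+o(n)}$.

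Now let $p_i=1/m$ and $\log m>\kappa$. If $q_*\le1$, then $S(1)=S(2)$. Otherwise
$q=\min\{2,q_*\}$ lies in $(1,2]$ and $M(q)\ge M(2)=1/m$, so that
$S(2)=s(q)\le H(\infty)/q\le H(\infty)$. In both cases Theorem~\ref{main} gives
$\alpha_\infty=S(2)=\alpha_2$. The inequality
$\|g\|_2^2\le\|g\|_1\|g\|_\infty$, applied to $g=\Delta_j\nu_\by$, gives
$2\alpha_2\ge\alpha_1+\alpha_\infty$. Hence $\alpha_1\le S(2)$. By monotonicity,
$\alpha_r=S(2)$ for all $r$.

Let $f$ be the density, and suppose that $S(2)<1$. Its graph, over an interval
containing the support, has upper box-counting dimension at most $2-S(2)$ by
H\"older continuity. Suppose this dimension is less than $2-\alpha$ for some
$\alpha\in(0,1)$. Summing the oscillations of $f$ over consecutive intervals of
length $t$ gives $\|f(\cdot+t)-f\|_1=O(t^\alpha)$. Hence
$\alpha\le\alpha_1=S(2)$. \qed

\subsection{Proof of Proposition~\ref{prop-ex}}
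The ratios $X_{i+1}/X_i$ are i.i.d., independent of $X_1$, with
$\eta(0,x]=x^\theta$ for $x\le1$. Thus (\ref{frostman}) holds and
$\kappa=1/\theta$. The measure $\nu^\theta$ is a dilate of $\nu_\by$, with
digits $0,1$ and equal weights. Here $|\phi(u)|=|\cos(u/2)|$, so
$$
M(q)=\frac{\Gamma(\frac{q+1}2)}{\sqrt\pi\,\Gamma(\frac q2+1)}\qquad\mbox{and}
\qquad S(2)=\alpha(\theta).
$$
Parts (a) and (b) follow from Theorem~\ref{th-Fourier} and the two corollaries.
We have $w_2=1+\cos u$, and the expansion
$\log(1+\cos u)=-\log2+2\cos u-\cos2u+\cdots$ shows that
$\mean{w_2\log w_2}=1-\log2$. By Lemma~\ref{lem-s}, this locates the transition.
Finally, $\log M(q)=-q\log2+\pi^2q^2/24+O(q^3)$ near $0$. By (\ref{eq-sprime}),
$q_*=\pi^{-1}\sqrt{24/\theta}+O(1/\theta)$ as $\theta\to\infty$. Substituting
this in $s$ gives the asymptotic formula. \qed

\subsection{Proof of Proposition~\ref{prop-sing}}
Let $\mathcal P$ be the compact space of probability measures on $[a,b]$. The
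functional
$$
\Phi(\nu)=\inf\Big\{\int f\,d\Leb+\int(1-f)\,d\nu:\ f\in C_c(\R),\
0\le f\le1\Big\}
$$
is upper semicontinuous, and it vanishes exactly when $\nu\perp\Leb$. The map
$\by\mapsto\nu_\by$ is continuous on $[a,b]^{\mathbb N}$. So
$\eta\mapsto\int\Phi(\nu_\by)\,d\eta^{\mathbb N}(\by)$ is upper semicontinuous,
and the laws $\eta$ for which $\nu_\by$ is almost surely singular form a
$G_\delta$ set. The non-atomic laws form a dense $G_\delta$ set. By Baire's
Theorem, it is enough to show that the first set is dense.

Consider finitely supported laws for which $1/Y=3^U5^V$ with integer-valued
$U,V$. They are dense in $\mathcal P$. Moreover, $[a,b]$ contains points
$3^{-u}5^{-v}$ for which $u\log3-v\log5$ is arbitrarily large, of either sign.
By moving an arbitrarily small mass to two such points, in a suitable
proportion, we can arrange that $\E[U]\log3=\E[V]\log5$. Both sides are then
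equal to $\kappa/2>0$.

For such a law we follow the argument of Erd\H os \cite{Er}. Fix $\delta>0$.
Since $U$ and $V$ have positive means, we can take $b_0=15^N$ so large that,
with probability at least $1-\delta$, all the $b_k$ are integers. On this event
(\ref{eq-reverse}) gives
$\nuhat_\by(2\pi b_n)=\nuhat_{\sigma^n\by}(2\pi b_0)$. The zeros of $\phi$ are
the odd multiples of $\pi$, and $2\cdot3^u5^v$ is never an odd integer. Hence
$\nuhat_{\sigma^n\by}(2\pi b_0)\ne0$, and its law does not depend on $n$. So for
some $\lambda>0$, with probability at least $1-2\delta$, we have
$|\nuhat_\by(2\pi b_n)|\ge\lambda$ for infinitely many $n$. Thus $\nu_\by$ is
almost surely not absolutely continuous. It is an infinite convolution of
discrete measures, so it is singular by the Jessen--Wintner law of pure types
\cite{JW}. \qed

\section{Open questions}

\noindent{\bf Question 1.} Does the deterministic Bernoulli convolution have
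H\"older exponent $S(2)$, computed with $\chi=\log\lambda$, for a.e.\
$\lambda\in(\frac12,1)$? A single parameter supplies only a bounded amount of
new randomness in each generation. This is not enough for
Lemma~\ref{lem-decor}, in which $\Lambda$ has to be large.

\medskip

\noindent{\bf Question 2.} What are the exponents for the systems
$\{x\mapsto d_i+\lambda_iYx\}$ with unequal $\lambda_i$, or when the digits form
a Markov chain? The Fourier transform is then no longer a product of scalars,
and we do not know a formula for the frozen exponent.

\medskip

\noindent{\bf Question 3.} In the setting of Corollary~\ref{cor-equal}, with
$S(2)<1$, does the graph of the density also have Hausdorff dimension $2-S(2)$?
When $q_*>2$, do the normalized increments of the density at a typical point
satisfy a central limit theorem?

\end{document}
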